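# A sharp threshold for global existence of the curve diffusion flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a smooth closed immersed plane curve have length $L$, curvature $k$, signed area $A>0$ and isoperimetric ratio $I=L^2/(4\pi A)$. We prove that if $(I-1)L\int k^2\,ds\le 64$, then its curve diffusion flow exists for all time, is embedded at all times, and converges exponentially to a round circle. The constant $64$ is optimal. No assumption is made on the turning number, and the oscillation of curvature may be arbitrarily large.

## 1. Introduction

The curve diffusion flow is $\partial_t\gamma=-k_{ss}\nu$, where $s$ is arclength, $\nu=i\gamma_s$ and $\gamma_{ss}=k\nu$. A smooth closed immersed curve $\gamma_0$ generates a unique maximal solution $\gamma_t$, $0\le t<T$. Write
$$
E=\int k^2\,ds,\qquad \omega=\frac1{2\pi}\int k\,ds,\qquad \bar k=\frac{2\pi\omega}{L},\qquad K_{\rm osc}=L\int(k-\bar k)^2\,ds .
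$$

### Previous results

Elliott and Garcke [EG] and Escher, Mayer and Simonett [EMS] proved that the circle is stable. Wheeler [W1, Theorem 1.1] proved global existence and convergence to a circle under the explicit conditions
$$
\omega=1,\qquad A>0,\qquad K_{\rm osc}<K^*\approx0.053,\qquad I<e^{K^*/8\pi^2}\approx1.0007. \tag{1}
$$
He also showed that these flows stay embedded.

Miura and Okabe [MO] extended the convergence theorem to rotationally symmetric curves near a multiply covered circle. Wheeler [W2] showed that every global solution converges to a possibly multiply covered circle. Miura and Wheeler [MW] recently proved stability for a family of flows that includes this one, assuming in this case only $\omega=1$ and sufficiently small $K_{\rm osc}$. To my knowledge, the known criteria for convergence to a circle are all small-data results, and the explicit range in [W1] has not been substantially enlarged.

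### New results

For a curve with $A>0$, define the scale-invariant quantity
$$
\mathcal P=(I-1)\,LE=(I-1)(K_{\rm osc}+4\pi^2\omega^2).
$$

**Theorem 1.** *Let $\gamma_0$ be a smooth closed immersed plane curve with $A>0$ and $\mathcal P\le64$. Then:*

1. *$T=\infty$, and $\mathcal P$ is nonincreasing along the flow;*
2. *$\gamma_t$ converges smoothly and exponentially fast to a once-covered circle of radius $\sqrt{A/\pi}$;*
3. *$\gamma_t$ is embedded for every $t\ge0$.*

*The constant is optimal: for every $\varepsilon>0$ there is a smooth non-embedded closed curve with $A>0$, $\mathcal P<64+\varepsilon$ and $T<\infty$.*

Conditions (1) imply $\mathcal P<0.03$. Theorem 1 also covers curves with arbitrarily large $K_{\rm osc}$ (Section 7). Taking $t=0$ in part 3 gives a sharp inequality of Li–Yau type: *every smooth self-intersecting closed curve with $A>0$ has $\mathcal P>64$.*

The examples proving optimality have $\omega=0$. I do not claim that $64$ remains optimal if $\omega=1$ is added as a hypothesis.

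**Corollary 2.** *The conclusions 1–3 hold whenever $\omega=1$ and $K_{\rm osc}(\gamma_0)\le4\pi^2$. This is false with $21\pi^2$ in place of $4\pi^2$.*

The constant $4\pi^2$ is more than $700$ times $K^*$. We also obtain a monotonicity formula that requires no smallness.

**Theorem 3.** *Along every curve diffusion flow of closed curves, $\dfrac1{L^2}\Big(1+\dfrac{50}{LE}\Big)$ is nondecreasing.*

Corollary 9 uses this to remove the smallness of $K_{\rm osc}$ from the theorem of [MO].

### Results and ideas used

We use three published results.

* **(R1)** [DKS, Theorem 3.1] If $T<\infty$, then $E$ is unbounded on $[0,T)$.
* **(R2)** [W2, Theorem 1.1] If $T=\infty$, then $\gamma_t$ converges smoothly and exponentially fast to a round circle with turning number $\omega$.
* **(R3)** [MMR, Theorem 1.4] A closed immersed $H^2$ plane curve with $|\omega|=1$ and a self-intersection has $LE\ge C_{2T}\approx146.6$.

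Section 2 adapts Sz.-Nagy's method for sharp interpolation inequalities [N]. Section 4 starts from Hurwitz's Fourier method, used for related inequalities in [NN] and [W2]. The Modica–Mortola type estimate for the tangent angle in Section 5, and the extremal role of the borderline elastica, are modelled on [M] and [MR].

### Notation

For a function $f$ on an interval or a circle, put
$$
E[f]=\int f^2,\qquad D[f]=\int f_s^2,\qquad H[f]=\int f_{ss}^2,\qquad N[f]=\int f^2f_s^2 .
$$
Without an argument, these refer to $f=k$. The first variation formulas give, along the flow,
$$
A'=0,\qquad L'=-D,\qquad E'=-\int(2k_{ss}+k^3)k_{ss}\,ds=3N-2H=:Q .
$$
Hence, for $c>0$, the function $F_c=L^{-2}\big(1+c/(LE)\big)$ satisfies
$$
F_c'=\frac{c}{L^3E^2}\left[\Big(\frac{3E}{L}+\frac{2E^2}{c}\Big)D-Q\right]. \tag{2}
$$
We show that the bracket is nonnegative for every curve when $c=50$, and for every curve with $\mathcal P\le64$ when $c=64$.

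## 2. Two inequalities on an interval

**Lemma 4.** *Let $f$ be a $C^2$ function on a compact interval, positive in the interior and zero at both ends. Put $\Theta=\int f$. Then*
$$
3N[f]\le\frac{25}{12\pi^2}\,\Theta^2H[f], \tag{3}
$$
$$
9N[f]^2\le\frac8{25}\,E[f]^2D[f]H[f]. \tag{4}
$$

*Proof.* In this proof we omit the argument $f$. Let $h=\max f$. Integration by parts gives $3N=-\int f^3f_{ss}$ and $D=-\int ff_{ss}$.

Let $V\ge0$ be continuous on $[0,1]$. Since $f$ goes from $0$ to $h$ and back, Cauchy–Schwarz gives
$$
N\int V(f/h)\,ds\ \ge\ \Big(\int f|f_s|\sqrt{V(f/h)}\,ds\Big)^2\ \ge\ 4h^4\Big(\int_0^1t\sqrt{V(t)}\,dt\Big)^2. \tag{5}
$$

For (3), take $V=t-t^6$, for which $\int_0^1t\sqrt V\,dt=\pi/10$. Then
$$
\int f^6\le h^5\Theta-\frac{\pi^2h^{10}}{25N}\le\frac{25}{4\pi^2}\Theta^2N .
$$
Together with $9N^2\le H\int f^6$, this proves (3).

Inequality (4) is invariant under $f\mapsto\lambda f(\mu\,\cdot)$, so we may assume $E=H=1$. Then $D\le1$, and we must show $9N^2/D\le0.32$. Since $h^2\le\int|ff_s|\le\sqrt D$, we have $N\le h^2D\le D^{3/2}$. This settles the case $D\le1/6$.

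For $p\in[0,1]$, let $g(t)=(1+p)t^3-pt$ and
$$
V(t)=t^2-g(t)^2=(1+p)\,t^2(1-t^2)\big(1-p+(1+p)t^2\big),\qquad c_p=\int_0^1t\sqrt V\,dt .
$$
We have $\int_0^1t^2\sqrt{1-t^2}\,dt=\pi/16$ and $\int_0^1t^3\sqrt{1-t^2}\,dt=2/15$. The triangle inequality for $\mathbb R^2$-valued integrals therefore gives
$$
c_p^2\ge(1+p)\Big[(1-p)\frac{\pi^2}{256}+(1+p)\frac4{225}\Big]. \tag{6}
$$
Next,
$$
0\le\frac23\int\Big(f_{ss}+\frac32h\,g(f/h)\Big)^2=\frac{13}6+2pD-\frac{6(1+p)N}{h^2}-\frac32h^2\int V(f/h).
$$
By (5) and the arithmetic–geometric mean inequality for four terms,
$$
\frac{13}6+2pD\ \ge\ 3\cdot\frac{2(1+p)N}{h^2}+\frac{6c_p^2h^6}{N}\ \ge\ 4\big(48(1+p)^3c_p^2N^2\big)^{1/4}.
$$
Thus
$$
\frac{9N^2}{D}\le\frac{9\,(13/6+2pD)^4}{C_p\,D},\qquad C_p=12288(1+p)^3c_p^2 .
$$
The right side is convex in $D>0$, so on any interval it suffices to check the endpoints. By (6), $C_1>6990$ and $C_{1/2}>2858$.

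* On $[\frac16,\frac12]$ take $p=1$. The endpoint values are less than $0.302$ and $0.259$.
* On $[\frac12,1]$ take $p=\frac12$. The endpoint values are less than $0.319$ and $0.317$.

This proves (4). ∎

## 3. Proof of Theorem 3

If $k$ is constant, then $Q=D=0$. Otherwise put
$$
u=k-\bar k,\qquad \rho=\frac{E[u]}{E}\in(0,1].
$$
Since $1-\rho=L\bar k^2/E$, Cauchy–Schwarz gives the pointwise bound $k^2\le u^2/\rho+E/L$.

The function $u$ has mean zero. So the components $U$ of $\{u\ne0\}$ are intervals, and Lemma 4 applies to $|u|$ on each of them. Write $E_U,D_U,H_U,N_U$ for the integrals associated with $u|_U$. The pointwise bound gives
$$
Q-\frac{3E}{L}D\ \le\ \sum_U\Big(\frac3\rho N_U-2H_U\Big). \tag{7}
$$
Let $\eta_U=E_U/(\rho E)\in(0,1)$ be the fraction of $E[u]$ carried by $U$. By (4),
$$
\Big(\frac3\rho N_U\Big)^2\le\frac8{25}\,\eta_U^2E^2D_UH_U . \tag{8}
$$
Hence $\frac3\rho N_U\le2H_U+\frac1{25}E^2D_U$. Summing over $U$ yields
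$$
Q-\frac{3E}{L}D\le\frac{E^2}{25}D .
$$
Theorem 3 now follows from (2). ∎

If $\omega=0$, then $u=k$ and $\rho=1$, so the pointwise bound is not needed. The same argument then gives
$$
Q\le\frac{E^2}{25}D\qquad\text{when }\omega=0. \tag{9}
$$

## 4. The geometry of curves with $\mathcal P\le64$

Scale the curve so that $L=2\pi$, and let $\langle\cdot\rangle$ denote the average over $[0,2\pi]$. Expand $\gamma_s=\sum a_ne^{ins}$. Since the curve is closed, $a_0=0$. Set
$$
m=\langle k^2\rangle=\frac{LE}{4\pi^2},\qquad \Delta=1-\frac{4\pi A}{L^2},\qquad w=\frac{16}{\pi^2}=1.621\ldots
$$
Parseval's identity gives
$$
\sum|a_n|^2=1,\quad \sum n|a_n|^2=\omega,\quad \sum n^2|a_n|^2=m,\quad \sum_{n\ne0}\Big(1-\frac1n\Big)|a_n|^2=\Delta . \tag{10}
$$
In particular $m\ge\max(1,\omega^2)$ and $\Delta\ge0$. The hypothesis that $A>0$ and $\mathcal P\le64$ is equivalent to
$$
\Delta\le\frac{w}{m+w}. \tag{11}
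$$

Rotate the curve so that $a_1\ge0$, and write $\gamma_s=e^{i(s+\phi)}$. Then $\phi_s=k-1$ and $\phi(s+2\pi)=\phi(s)+2\pi(\omega-1)$. Put
$$
d=\langle1-\cos\phi\rangle=1-a_1\in[0,1].
$$

**Lemma 5.** *Assume (11). If $m\ge4$, then $d\le\frac4{3m}$. If $m\ge3w$, then $d\le\frac{3w}{4m}$.*

*Proof.* In both cases $m\ge4$, so $\Delta<0.29$. By (10), $\Delta\ge\frac12(1-a_1^2)$, and therefore $d<\frac12$.

Next, $a_2=a_2+\overline{a_0}=2\langle(\cos\phi-1)e^{-is}\rangle$, so $|a_2|\le2d$. Since $1-1/n\ge2/3$ for $n\notin\{0,1,2\}$,
$$
\Delta\ge\frac23(1-a_1^2)-\frac16|a_2|^2\ge\frac43d(1-d).
$$
The last expression is strictly increasing for $d\in[0,\frac12]$. By (11), we conclude that $d\le\lambda/m$ whenever $\lambda/m\le\frac12$ and
$$
\frac43\lambda\Big(1-\frac\lambda m\Big)\Big(1+\frac wm\Big)\ge w .
$$
The left side is concave in $1/m$. For $\lambda=4/3$, it exceeds $1.66$ at $1/m=0$ and at $1/m=1/4$. For $\lambda=3w/4$, it equals $w$ at $1/m=0$ and at $1/m=1/(3w)$. ∎

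The next lemma is a dual form of the isoperimetric inequality. Write $\operatorname{Var}f=\langle f^2\rangle-\langle f\rangle^2$.

**Lemma 6.** *For every real $2\pi$-periodic Lipschitz function $g$,*
$$
\Delta\ge2\langle g_s\sin\phi\rangle-\langle g_s^2\rangle+\operatorname{Var}(\cos\phi+g).
$$

*Proof.* Fix $j\ge1$. Put $x=a_{1+j}$ and $y=\overline{a_{1-j}}$, and let $g_j$ be the $j$-th Fourier coefficient of $g$. The $j$-th coefficients of $\cos\phi$ and $\sin\phi$ are $(x+y)/2$ and $(x-y)/(2i)$. The modes $\pm j$ therefore contribute
$$
\tfrac12|x+y|^2-2\operatorname{Re}\big[\big((j-1)x-(j+1)y\big)\overline{g_j}\big]-2(j^2-1)|g_j|^2
$$
to the right side, and the zero mode contributes nothing.

For $j=1$ we have $y=0$, and the contribution is $\frac12|a_2|^2$. For $j\ge2$, its maximum over $g_j$ is
$$
\frac12|x+y|^2+\frac{|(j-1)x-(j+1)y|^2}{2(j^2-1)}=\frac j{j+1}|a_{1+j}|^2+\frac j{j-1}|a_{1-j}|^2 .
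$$
By (10), these bounds sum to $\Delta$. ∎

**Lemma 7.** *Assume (11). Then either $\omega=1$, or $\omega=0$ and $LE\le2112/7$.*

*Proof.* By (10) and Cauchy–Schwarz,
$$
(\omega-1)^2\le\Big(\sum_{n\neq0}\frac{n-1}n|a_n|^2\Big)\Big(\sum n(n-1)|a_n|^2\Big)=\Delta\,(m-\omega). \tag{12}
$$
The right side is at most $2m\Delta<2w<4$. Hence $\omega\in\{0,1,2\}$.

Suppose that $\sigma:=\omega-1=\pm1$. We claim that
$$
m\le33w/7. \tag{13}
$$
We may assume $m\ge3w$, so that $d\le3w/(4m)\le1/4$ by Lemma 5.

Put $q=|\sin(\phi/2)|$ and $v=\sigma\phi_s$. Since $\sigma\phi$ has net increase $2\pi$ over one period,
$$
\langle qv\rangle=\frac2\pi,\qquad \langle q^2v\rangle=\frac12 .
$$
Also $\langle v^2\rangle=m-1-2\sigma$ and $\langle q^2\rangle=d/2$.

Apply Lemma 6 with $g=2\sigma\epsilon q$, where $\epsilon>0$. Then $\cos\phi+g=1-2q(q-\sigma\epsilon)$. With $X=\langle2q(q-\sigma\epsilon)\rangle$, we obtain
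$$
\begin{aligned}
\Delta+X^2&\ge\big\langle4\epsilon q(1-q^2)v-\epsilon^2(1-q^2)v^2+4q^2(q-\sigma\epsilon)^2\big\rangle\\
&=\big\langle4\epsilon qv-\epsilon^2v^2-4\sigma\epsilon^2q^2v+q^2\big(\epsilon v-2(q-\sigma\epsilon)\big)^2\big\rangle\\
&\ge\frac8\pi\epsilon-(m-1)\epsilon^2 .
\end{aligned}
$$
Two applications of Cauchy–Schwarz give
$$
X^2\le\big(d+\epsilon\sqrt{2d}\big)^2\le\frac{d^2}{1-2d}+\epsilon^2 .
$$
Choosing $\epsilon=4/(\pi m)$, we find
$$
\frac w{m+w}\ \ge\ \Delta\ \ge\ \frac wm-\frac{d^2}{1-2d}\ \ge\ \frac wm-\frac{9w^2}{m(16m-24w)} .
$$
This simplifies to $16m-24w\le9(m+w)$, which is (13).

If $\omega=2$, then (11) and (12) give $m\ge3w/(w-1)$. Since $w-1<7/11$, this contradicts (13). If $\omega=0$, then (13) says $LE=4\pi^2m\le64\cdot33/7=2112/7$. ∎

## 5. From 50 to 64

**Proposition 8.** *If $A>0$, $\mathcal P\le64$ and $k$ is not constant, then*
$$
Q<\Big(\frac{3E}L+\frac{E^2}{32}\Big)D .
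$$

For $\omega=1$, the idea is that a failure would force one interval $U$ to carry most of $E[u]$ and a large change of angle. The complementary arc must undo that change of angle, and it has too little energy to do so.

*Proof.* If $\omega=0$, the claim follows from (9) and Lemma 7, because $(\frac1{25}-\frac1{32})LE\le\frac{2112}{800}<3$.

By Lemma 7, the only other case is $\omega=1$. Normalise as in Section 4. Then $\phi$ is periodic, $u=\phi_s$ and $\rho=1-1/m$. By (7), it suffices to prove
$$
\frac3\rho N_U<2H_U+\frac{E^2}{32}D_U
$$
for every component $U$ of $\{u\neq0\}$.

Suppose this fails for some $U$. Put
$$
\eta=\eta_U,\qquad \Theta=\int_U|u|,\qquad y=\frac{E^2D_U}{64H_U},\qquad z=\min(y,1),\qquad \alpha=\frac{25}{128}.
$$
Then $\frac3\rho N_U\ge2H_U(1+y)$. From (8) and (3), respectively,
$$
\eta^2\ge\alpha\frac{(1+y)^2}{y}\ge\alpha\Big(2+z+\frac1z\Big),\qquad
\Theta^2\ge\Theta_0^2:=\frac{24\pi^2}{25}\rho(1+z). \tag{14}
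$$
We will find constants $b_0,b_1>0$ such that $2\eta(1-\eta)\ge b_0+b_1z$. Together with (14), this gives
$$
1\ \ge\ \eta^2+2\eta(1-\eta)\ \ge\ 2\alpha+b_0+2\sqrt{\alpha(\alpha+b_1)}. \tag{15}
$$
On the complementary arc $U^c$ we have $\big|\int_{U^c}u\big|=\Theta$ and $\int_{U^c}u^2=(1-\eta)\rho E$.

*Case $m\le4$.* Cauchy–Schwarz on $U$ and on $U^c$ gives
$$
L\ge\frac{\Theta^2}{\eta\rho E}+\frac{\Theta^2}{(1-\eta)\rho E}.
$$
Hence
$$
\eta(1-\eta)\ge\frac{\Theta_0^2}{4\pi^2\rho m}\ge0.06\,(1+z).
$$
So we may take $b_0=b_1=0.12$. The right side of (15) then exceeds $1.006$, a contradiction.

*Case $m\ge4$.* On each of $U$ and $U^c$, the range of $\phi$ contains an interval of length $\Theta_0<2\pi$. The integral of $|\phi_s|\sqrt{1-\cos\phi}$ over either arc is therefore at least
$$
B=\int_{-\Theta_0/2}^{\Theta_0/2}\sqrt{1-\cos t}\,dt=4\sqrt2\,(1-\cos x),\qquad x=\frac{\Theta_0}4 .
$$
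Cauchy–Schwarz on each arc now gives
$$
2\pi d=\int(1-\cos\phi)\,ds\ge\frac{B^2}{\eta\rho E}+\frac{B^2}{(1-\eta)\rho E}.
$$
We have $E=2\pi m$, and $md\le4/3$ by Lemma 5. Thus
$$
\eta(1-\eta)\ge\frac6{\pi^2\rho}(1-\cos x)^2 .
$$
Here $x^2=\frac{3\pi^2}{50}\rho(1+z)$, so $x^2/12\le\rho/10$. Using $1-\cos x\ge\frac{x^2}2\big(1-\frac{x^2}{12}\big)$, we get
$$
\eta(1-\eta)\ge\frac{54\pi^2}{10^4}\,\rho\Big(1-\frac\rho{10}\Big)^2(1+z)^2\ge0.034\,(1+z)^2 .
$$
The last step uses that $\rho\ge3/4$ and that $\rho(1-\rho/10)^2$ is increasing on $[0,1]$.

Since $(1+z)^2\ge\frac59+\frac{10}3z$, we may take $b_0=0.037$ and $b_1=0.226$. The right side of (15) then exceeds
$$
0.3906+0.037+2(0.2868)=1.0012,
$$
again a contradiction. ∎

## 6. Proof of Theorem 1, parts 1–3

**Global existence.** Let
$$
G=4\pi A\,F_{64}=\frac1I\Big(1+\frac{64}{LE}\Big).
$$
Then $G\ge1$ if and only if $\mathcal P\le64$, and $G=1$ if and only if $\mathcal P=64$. By (2) and Proposition 8, $G'\ge0$ whenever $G\ge1$.

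A curve of constant curvature with $A>0$ has $\mathcal P=4\pi^2\omega^2(\omega-1)\ne64$. So $G'>0$ whenever $G=1$. As $G(0)\ge1$, it follows that $G$ is nondecreasing and that $G(t)>1$ for $t>0$.

Fix $t_1\in(0,T)$. Since $I\ge1$,
$$
LE\le\frac{64}{G(t_1)-1}\qquad\text{on }[t_1,T).
$$
Also $L\ge\sqrt{4\pi A}$, so $E$ is bounded. By (R1), $T=\infty$. Moreover, Proposition 8 gives
$$
\mathcal P'=-2IED+(I-1)(LQ-ED)\le\frac{ED}{32}(\mathcal P-64)\le0 .
$$

**Convergence.** Every flow with $\omega=0$ has $T<\infty$ (see [C], [W2]). Indeed, in that case $\int k\,ds=0$, so Wirtinger's inequality and $LE\ge4\pi^2$ give
$$
(L^4)'=-4L^3D\le-16\pi^2LE\le-64\pi^4 . \tag{16}
$$
Our flow is global, so Lemma 7 forces $\omega=1$. Part 2 follows from (R2) and conservation of area.

**Embeddedness.** We first show that a closed curve with $A>0$ and a tangential self-intersection has $\mathcal P\ge72$.

Move the intersection point to the origin and cut the curve there into two loops $\beta_1,\beta_2$. Let $\ell_i$ be the length of $\beta_i$ and $E_i=\int_{\beta_i}k^2\,ds$. The total turning of each loop is a multiple of $\pi$. In every case $\ell_iE_i\ge36$:

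* If the turning is an even multiple of $\pi$, then $\beta_i$ is a closed $H^2$ curve. Wirtinger's inequality for its unit tangent gives $\ell_iE_i\ge4\pi^2$.
* If the turning is at least $3\pi$ in absolute value, Cauchy–Schwarz gives $\ell_iE_i\ge9\pi^2$.
* If the turning is $\pm\pi$, then $\beta_i$ followed by its point reflection $-\beta_i$ is a closed self-intersecting $H^2$ curve with $|\omega|=1$. By (R3), $4\ell_iE_i\ge C_{2T}>144$.

Hence $E\ge36L/(\ell_1\ell_2)$. The isoperimetric inequality for the signed area of each loop gives $4\pi A\le\ell_1^2+\ell_2^2$. Therefore
$$
I-1\ge1-\frac1I\ge\frac{2\ell_1\ell_2}{L^2},
$$
and $\mathcal P\ge72$.

Now consider the set of times $t\geq0$ at which $\gamma_t$ is not embedded. It is closed, and by part 2 it is bounded. Suppose it is nonempty, and let $t_*$ be its maximum. A transversal self-intersection at time $t_*$ would persist to slightly later times. So $\gamma_{t_*}$ has a tangential self-intersection, which contradicts $\mathcal P\le64$. ∎

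## 7. Optimality, and examples with large curvature

Let $\vartheta$ be Lipschitz on $[-R,R]$, with
$$
\vartheta(\pm R)\in2\pi\mathbb Z,\qquad \int\sin\vartheta=0,\qquad \int\cos\vartheta>0 .
$$
Put $a=\int(\vartheta')^2$ and $b=\int(1-\cos\vartheta)$. Take the unit-speed arc with tangent angle $\vartheta$ and dilate it by a small factor $\lambda$. Its chord has length $\ell=\lambda\int\cos\vartheta$, and both end tangents point along the chord.

Take the positively oriented stadium made of two unit semicircles and two segments of length $\ell$. Replace one segment by this arc. The resulting $C^{1,1}$ curve has turning number $1+(\vartheta(R)-\vartheta(-R))/2\pi$, and
$$
L=2\pi+2\ell+\lambda b,\qquad A=\pi+2\ell+O(\lambda^2),\qquad E=2\pi+\frac a\lambda .
$$
Thus $I-1=\lambda b/\pi+O(\lambda^2)$, and
$$
\mathcal P\longrightarrow2ab\qquad\text{as }\lambda\to0 . \tag{17}
$$
The quantities $L,A,E,\omega$ are continuous in $H^2$, so these curves can be smoothed without affecting (17).

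**Optimality of 64.** The borderline elastica has tangent angle $\vartheta_*(x)=-4\arctan e^x$. It satisfies
$$
\int_{\mathbb R}(\vartheta_*')^2=\int_{\mathbb R}4\operatorname{sech}^2x\,dx=8,\qquad
\int_{\mathbb R}(1-\cos\vartheta_*)=\int_{\mathbb R}2\operatorname{sech}^2x\,dx=4 .
$$
Let $\vartheta=\vartheta_*$ on $[-R+1,R-1]$, and interpolate linearly to $\vartheta(-R)=0$ and $\vartheta(R)=-2\pi$. Then $\sin\vartheta$ is odd, $\int\cos\vartheta>0$ for large $R$, and $2ab\to64$ as $R\to\infty$.

By (17) we obtain smooth curves with $A>0$, $\omega=0$ and $\mathcal P<64+\varepsilon$. They are not embedded, because $\omega=0$, and they have $T<\infty$ by (16). This completes the proof of Theorem 1. ∎

**Large oscillation of curvature.** Take instead a nonzero odd $\vartheta$ with $\vartheta(\pm R)=0$, small enough that $|\vartheta|<\pi/2$ and $2ab<64$. For small $\lambda$ the resulting curves satisfy the hypothesis of Theorem 1, while $K_{\rm osc}\sim2\pi a/\lambda\to\infty$.

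## 8. Two consequences

*Proof of Corollary 2.* Use the notation of Section 4. The hypothesis says that $\omega=1$ and $m\le2$. Put $r=1-|a_1|^2$.

Since $|\gamma_s|^2\equiv1$, we have $\sum a_{n+1}\overline{a_n}=0$. Using $a_0=0$ and Cauchy–Schwarz,
$$
(1-r)|a_2|^2=\Big|\sum_{|n|\ge2}a_{n+1}\overline{a_n}\Big|^2\le r\,(r-|a_2|^2).
$$
Hence $|a_2|\le r$, and
$$
1\ge m-1=\sum(n-1)^2|a_n|^2\ge4r-3|a_2|^2\ge4|a_2|-3|a_2|^2 .
$$
The case $|a_2|=1$ would give $\omega=2$, so $|a_2|\le1/3$.

For integers $n\ne0,2$ we have $1-1/n\le(n-1)(n-2)/3$. By (10),
$$
\Delta\le\frac{m-1}3+\frac{|a_2|^2}2\le\frac7{18}.
$$
Thus $A>0$, $I-1\le7/11$ and $\mathcal P\le56\pi^2/11<64$. So Theorem 1 applies.

For the last assertion, take $\gamma_s=\exp\big(i(s+\frac85\sin2s)\big)$ on $[0,2\pi]$. Its Fourier coefficients vanish at even indices, and $a_{2j+1}=J_j(8/5)$, where $J_j$ is the Bessel function. The curve is therefore closed, with $\omega=1$ and $K_{\rm osc}=8\pi^2(8/5)^2<21\pi^2$. Since $J_0(8/5)\approx0.455$ and $J_1(8/5)\approx0.570$,
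$$
\frac A\pi=J_0(8/5)^2-\sum_{j\ge1}\frac{2J_j(8/5)^2}{4j^2-1}<0 .
$$
A circle with $\omega=1$ has positive area. Hence (R2) and conservation of area give $T<\infty$. ∎

**Corollary 9.** *Let $1\le\omega\le n$ be integers. Let $\gamma_0:\mathbb R/\mathbb Z\to\mathbb C$ be a smooth immersion with turning number $\omega$, with $A>0$, and with $\gamma_0(x+1/n)=e^{2\pi i\omega/n}\gamma_0(x)$. If*
$$
\Big(\frac{L^2}{4\pi\omega A}-1\Big)LE<50
$$
*at $t=0$, then $T=\infty$ and the flow converges smoothly and exponentially fast to an $\omega$-fold circle.*

*Proof.* The symmetry is preserved, by uniqueness. It forces $a_j=0$ unless $j\equiv\omega\pmod n$, and the smallest positive such $j$ is $\omega$. By (10), $L^2\ge4\pi\omega A$ at all times; this is the isoperimetric inequality of [MO]. Theorem 3 now gives
$$
1+\frac{50}{LE}\ \ge\ 4\pi\omega A\,F_{50}(t)\ \ge\ 4\pi\omega A\,F_{50}(0)\ >\ 1 .
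$$
So $LE$ is bounded, and hence so is $E$. Apply (R1) and (R2). ∎

## References

[C] K.-S. Chou, *A blow-up criterion for the curve shortening flow by surface diffusion*, Hokkaido Math. J. 32 (2003).

[DKS] G. Dziuk, E. Kuwert, R. Schätzle, *Evolution of elastic curves in $\mathbb R^n$: existence and computation*, SIAM J. Math. Anal. 33 (2002).

[EG] C. M. Elliott, H. Garcke, *Existence results for diffusive surface motion laws*, Adv. Math. Sci. Appl. 7 (1997).

[EMS] J. Escher, U. F. Mayer, G. Simonett, *The surface diffusion flow for immersed hypersurfaces*, SIAM J. Math. Anal. 29 (1998).

[M] T. Miura, *Elastic curves and phase transitions*, Math. Ann. 376 (2020).

[MMR] T. Miura, M. Müller, F. Rupp, *Optimal thresholds for preserving embeddedness of elastic flows*, Amer. J. Math. 147 (2025); arXiv:2106.09549.

[MO] T. Miura, S. Okabe, *On the isoperimetric inequality and surface diffusion flow for multiply winding curves*, Arch. Ration. Mech. Anal. 239 (2021); arXiv:1909.08816.

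[MR] T. Miura, F. Rupp, *Embeddedness and graphicality of the elastic flow for complete curves*, arXiv:2508.18979.

[MW] T. Miura, G. Wheeler, *Scale-critical curve diffusion flows*, arXiv:2604.01716.

[N] B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941).

[NN] T. Nagasawa, K. Nakamura, *Interpolation inequalities between the deviation of curvature and the isoperimetric ratio with applications to geometric flows*, Adv. Differential Equations 24 (2019); arXiv:1811.10164.

[W1] G. Wheeler, *On the curve diffusion flow of closed plane curves*, Ann. Mat. Pura Appl. 192 (2013); arXiv:1201.3735.

[W2] G. Wheeler, *Convergence for global curve diffusion flows*, Math. Eng. 4 (2022); arXiv:2004.08494.
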